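\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}

\newcommand{\mA}{{\mathbb A}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\mP}{{\mathbb P}}

\newcommand{\oG}{\bar{G}}
\newcommand{\oP}{\bar{P}}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fu}{{\mathfrak u}}

\newcommand{\diag}{{\rm diag}}
\newcommand{\Grass}{{\rm Grass}}
\newcommand{\Hilb}{{\rm Hilb}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}

\title{Embedding group completions via root vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an adjoint semisimple group acting faithfully on a flag
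variety $X$. A theorem of Brion identifies the wonderful completion of
$G$ with the closure of the $G\times G$-orbit of the diagonal in the
Hilbert scheme of $X\times X$. We give a short proof, valid in all
characteristics. It rests on the fact that an equivariant morphism from
the wonderful completion is a closed immersion as soon as its
restriction to the closed orbit is one. The argument also applies to
Chow forms, again in all characteristics.
\end{abstract}

\maketitle

\section*{Introduction}

Consider an adjoint semisimple group $G$ over an algebraically closed
field $k$, and its wonderful completion $\oG$, due to De Concini and
Procesi \cite{DP} and to Strickland \cite{St}. Let $X=G/P$ be a flag
variety on which $G$ acts faithfully. The graphs of the elements of $G$
form a $G\times G$-orbit in $\Hilb(X\times X)$; we denote its closure,
with the reduced structure, by $\cH_{X,G}$. By work of Brion \cite{B1}
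and of Brion and Polo \cite{BP}, the family of graphs extends to a flat
family over $\oG$, whence a morphism $\varphi:\oG\to\cH_{X,G}$. The main
theorem of \cite{B2} asserts that $\varphi$ is an isomorphism. The case
of projective space had been treated by Thaddeus \cite{T}; for other
ground fields and applications to buildings, see \cite{RTW} and
\cite{C}.

\medskip

Two proofs are given in \cite{B2}. The first one derives the bijectivity
of $\varphi$ from the theory of spherical embeddings and the list of
isotropy groups in $\oG$. It then builds an inverse on an affine chart,
out of the intersections of the fibers with products of Schubert
varieties and the tangent spaces at the intersection points. The second
proof is shorter, but is confined to characteristic zero; it goes
through Chow varieties, spherical embeddings and complete reducibility.

\medskip

Here we obtain the theorem by looking at a single tangent space, at the
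point $z\in\oG$ fixed by a Borel subgroup of $G\times G$. The
commutation rule between a maximal torus and a root subgroup shows that
the kernel of $d\varphi_z$, if non-zero, contains a root vector (Lemma
\ref{root}). So the directions normal to the closed orbit need no
separate treatment. It only remains to see that each root vector moves
the fiber at $z$ to first order, and this is visible at a torus-fixed
point of that fiber (Lemma \ref{moves}).

\medskip

Besides standard facts on algebraic groups and flat morphisms, we take
for granted the local structure of $\oG$, and the properties of the
closure of $P$ established in \cite{BP}. These are stated below as (a),
(b) and (c). Statement (c) is the input which \cite{B2} also uses, ahead
of its main theorem, to define $\varphi$ and to see that the fibers are
reduced and Cohen-Macaulay; we do not reprove it. No result of \cite{B2}
is assumed, and we need neither spherical embeddings, nor the
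description of the intermediate orbits, nor the decomposition of the
fiber at $z$ into Schubert varieties.

\medskip

Some ideas are borrowed. Testing a morphism from a wonderful variety on
the tangent space at $z$ goes back to Luna \cite{Lu}; it was taken up by
Pezzini \cite{P} \S 3.2 and Losev \cite{Lo}. These authors work in
characteristic zero with general wonderful varieties, where the normal
directions do require a separate study. Our Proposition \ref{criterion}
is a characteristic-free counterpart of \cite{B2} Lemma 14. The
fixed points used in Lemma \ref{moves}, and the way in which
faithfulness enters there, come from \cite{B2} \S 2.

\medskip

The criterion for closed immersions occupies Section 1. In Section 2, we
recall the construction of $\varphi$ and prove Brion's theorem (Theorem
\ref{main}). Section 3 is a supplement: the same two lemmas yield the
realization of $\oG$ by Chow forms, which \cite{B2} obtains in
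characteristic zero.

\section{Equivariant morphisms from the wonderful completion}

Throughout, $G$ is a non-trivial adjoint semisimple group with Lie
algebra $\fg$, and the characteristic of $k$ is arbitrary. Fix opposite
Borel subgroups $B=TU$ and $B^-=TU^-$, and let $\fu$, $\fu^-$ be the Lie
algebras of their unipotent radicals $U$, $U^-$. We write $\Phi$ for the
root system, $W$ for the Weyl group and $\Delta$ for the set of simple
roots, the roots of $B$ being positive. For $\beta\in\Phi$, choose a
parametrization $u_\beta:\mG_a\to G$ of the root subgroup, and let
$E_\beta\in\fg$ be its derivative at $0$.

The action of $G\times G$ on $\oG$ is written $(g,h)\cdot x=gxh^{-1}$.
We shall use the following results of \cite{DP} and \cite{St}; see also
\cite{BK} \S 6.1.

\medskip

\noindent
(a) The variety $\oG$ is non-singular and projective. It has a unique
closed orbit $Y$, isomorphic to $G/B^-\times G/B$. We denote by $z$ the
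base point of $Y$.

\medskip

\noindent
(b) Regard $T$ as an open subset of the affine space $\mA^\Delta$, via
$t\mapsto(\alpha(t))_{\alpha\in\Delta}$. Then the multiplication
$U\times T\times U^-\to G$ extends to an open immersion
$$
\iota:U\times\mA^\Delta\times U^-\to\oG,
$$
such that $\iota(1,0,1)=z$ and $\iota^{-1}(Y)=U\times\{0\}\times U^-$.

\medskip

By (a), {\it a closed $G\times G$-stable subset of $\oG$ that misses $z$
is empty}. Also, $z$ is the only point of $\oG$ fixed by $B^-\times B$,
since the orbit of such a point is complete.

By density, we have $\iota(u,a,v)=u\,\iota(1,a,1)\,v$. We use $\iota$ to
identify
$$
T_z\oG=\fu\oplus k^\Delta\oplus\fu^-,\qquad T_zY=\fu\oplus\fu^-.
$$
In this way, every $E_\beta$ becomes a tangent vector at $z$.

\begin{lemma}\label{root}
Every non-zero $B^-\times B$-submodule $K$ of $T_z\oG$ contains
$E_\beta$ for some root $\beta$.
\end{lemma}

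\begin{proof}
For $t\in T$, we have
$t\,\iota(u,a,v)\,t^{-1}=\iota(tut^{-1},a,tvt^{-1})$. So the weight
spaces of $\diag(T)$ in $T_z\oG$ are $k^\Delta$ and the lines
$kE_\beta$. As $K$ contains a weight vector, we may assume that it
contains a non-zero $\xi\in k^\Delta$. Choose $\alpha\in\Delta$ such
that $\xi_\alpha\neq0$. The relation
$u_{-\alpha}(1)\,t=t\,u_{-\alpha}(\alpha(t))$ in $G$ means that
$$
u_{-\alpha}(1)\,\iota(1,a,1)=\iota(1,a,u_{-\alpha}(a_\alpha))
$$
for all $a\in T$; hence this holds for all $a\in\mA^\Delta$.
Differentiating at $a=0$ gives
$$
(u_{-\alpha}(1),1)\cdot\xi=\xi+\xi_\alpha E_{-\alpha}.
$$
Since $(u_{-\alpha}(1),1)\in B^-\times B$, we conclude that
$E_{-\alpha}\in K$.
\end{proof}

Given $\theta\in\fg\times\fg$ and a point $y$ of a scheme with a
$G\times G$-action, we write $\theta\cdot y$ for the image of $\theta$
under the differential of the orbit map of $y$; likewise for actions of
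$G$. Put
$$
\theta_\beta=(E_\beta,0)\ \text{ if }\beta>0,\qquad
\theta_\beta=(0,-E_\beta)\ \text{ if }\beta<0.
$$
Then $\theta_\beta\cdot z=E_\beta$ for every root $\beta$.

\begin{proposition}\label{criterion}
Let $H$ be a projective scheme with an action of $G\times G$, and let
$\varphi:\oG\to H$ be an equivariant morphism. If
$\theta_\beta\cdot\varphi(z)\neq0$ for all $\beta\in\Phi$, then
$\varphi$ is a closed immersion. In particular, $\varphi$ is a closed
immersion whenever its restriction to $Y$ is one.
\end{proposition}

\begin{proof}
The kernel of $d\varphi_z$ is a $B^-\times B$-submodule containing no
$E_\beta$; by Lemma \ref{root}, it is zero. So the ramification locus of
$\varphi$, which is closed and $G\times G$-stable, misses $z$ and is
empty. Being proper and unramified, $\varphi$ is finite with reduced
fibers.

The connected group $B^-\times B$ acts on the finite set
$\varphi^{-1}(\varphi(z))$, and hence fixes it pointwise. This fiber is
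therefore the reduced point $z$. By Nakayama's lemma, $\varphi(z)$ lies
outside the support $S$ of the cokernel of
$\cO_H\to\varphi_*\cO_{\oG}$. Now $\varphi^{-1}(S)$ is closed,
$G\times G$-stable and misses $z$, so it is empty. Since
$S\subseteq\varphi(\oG)$, the cokernel vanishes.
\end{proof}

\section{The embedding into the Hilbert scheme}

Let now $P\supseteq B$ be a parabolic subgroup, put $X=G/P$ and
$n=\dim(X)$, and assume that the action of $G$ on $X$ is faithful. We
first recall the family of \cite{B1} and \cite{BP}.

The closure $\oP$ of $P$ in $\oG$ is a large Schubert variety, that is,
the closure of a double coset of $B$. By \cite{BP}, Corollary 4 and
\S 7, it has the following properties.

\medskip

\noindent
(c) The variety $\oP$ is Cohen-Macaulay. The scheme $\oP\cap Y$ is
reduced, of codimension $\vert\Delta\vert$ in $\oP$.

\medskip

\noindent
Consider the closed $G\times G$-stable subvariety
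$$
\cX=\{(gP,hP,x)~\vert~x\in g\oP h^{-1}\}\subseteq X\times X\times\oG,
$$
isomorphic to $(G\times G)\times^{P\times P}\oP$, and its projection
$\pi:\cX\to\oG$. We view the fiber of $\pi$ at $x$ as a closed subscheme
$Z_x$ of $X\times X$, and we put $Z=Z_z$. The next statement is known;
we include its deduction from (c) for completeness.

\begin{lemma}\label{family}
The morphism $\pi$ is flat. Each $Z_x$ is reduced and Cohen-Macaulay, of
pure dimension $n$.
\end{lemma}

\begin{proof}
The projections of $\cX$ and of $\pi^{-1}(Y)$ to $X\times X$ are locally
trivial, with fibers $\oP$ and $\oP\cap Y$. By (c), $\cX$ is thus a
Cohen-Macaulay variety of dimension $\dim(\oG)+n$, and $\pi^{-1}(Y)$ is
reduced of dimension $\dim(Y)+n$. The open subscheme $\pi^{-1}(UzU^-)$
of the latter is isomorphic to $U\times U^-\times Z$, so that $Z$ is
reduced of dimension at most $n$.

The set of those $x$ such that $\dim(Z_x)>n$ is closed,
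$G\times G$-stable and misses $z$; so it is empty. As $\cX$ is
Cohen-Macaulay and $\oG$ is non-singular, $\pi$ is then flat, with
Cohen-Macaulay fibers of pure dimension $n$ (\cite{M} \S 23). Finally,
the set of those $x$ such that $Z_x$ is not reduced is closed
(\cite{EGA} 12.2.4), and it is empty for the same reason.
\end{proof}

This family defines an equivariant morphism
$$
\varphi:\oG\to\Hilb(X\times X),~x\mapsto Z_x,
$$
with values in the projective scheme of subschemes having a fixed
Hilbert polynomial. Since $\oP\cap G=P$, we have
$Z_g=(g,1)\cdot\diag(X)$ for all $g\in G$. Hence the image of $\varphi$
is $\cH_{X,G}$. We can now prove \cite{B2} Theorem 3.

\begin{theorem}\label{main}
The morphism $\varphi$ maps $\oG$ isomorphically onto $\cH_{X,G}$. Under
this isomorphism, the universal family over $\cH_{X,G}$ becomes
$\pi:\cX\to\oG$. In particular, every point of $\cH_{X,G}$ is a reduced
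Cohen-Macaulay subscheme of $X\times X$.
\end{theorem}

\begin{proof}
We only need the following property of the fiber $Z$.

\begin{lemma}\label{moves}
For every root $\beta$, there is a non-singular point $y$ of $Z$ such
that $\theta_\beta\cdot y\notin T_yZ$.
\end{lemma}

\begin{proof}
There exists $w\in W$ such that $w^{-1}(\beta)$ is not a root of $P$.
Otherwise, the set $W\beta=-W\beta$ would consist of roots of the Levi
subgroup $L\supseteq T$ of $P$. But $W\beta$ has the same rational span
as the irreducible component of $\Phi$ containing $\beta$. So $L$ would
contain a simple factor of $G$, and this factor would act trivially on
$X$.

Let $e=wP\in X$. This point is fixed by $T$, and $E_\beta\cdot e$ is a
non-zero vector of weight $\beta$ in $T_eX$. The Bruhat cells $C=Be$ and
$C^-=B^-e$ satisfy
$$
T_eX=T_eC\oplus T_eC^-,
$$
where the weights of $T_eC$ are positive roots, and those of $T_eC^-$
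are negative roots.

The point $y=(e,e)$ lies in $Z_t$ for all $t\in T$. Since $\cX$ is
closed and $z$ is in the closure of $T$, it lies in $Z$. Any irreducible
component of $Z$ through $y$ is stable under $B^-\times B$, and hence
contains the orbit $C^-\times C$ of $y$; both have dimension $n$. As $Z$
is reduced, it therefore coincides with $C^-\times C$ in a neighborhood
of $y$. So $y$ is non-singular, and
$$
T_yZ=T_eC^-\times T_eC.
$$
If $\beta>0$, this space does not contain
$\theta_\beta\cdot y=(E_\beta\cdot e,0)$. If $\beta<0$, it does not
contain $\theta_\beta\cdot y=(0,-E_\beta\cdot e)$.
\end{proof}

The tangent space to $\Hilb(X\times X)$ at $\varphi(z)=Z$ is
$\Hom(\cI_Z,\cO_Z)$. In this space, $\theta_\beta\cdot\varphi(z)$ is, up
to sign, the map $f\mapsto\theta_\beta(f)\vert_Z$, where $\theta_\beta$
acts as a vector field on $X\times X$. This map is non-zero by Lemma
\ref{moves}. By Proposition \ref{criterion}, $\varphi$ is a closed
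immersion, and hence an isomorphism onto its reduced image $\cH_{X,G}$.
The other assertions follow from the definition of $\varphi$ and from
Lemma \ref{family}.
\end{proof}

By \cite{De}, the group scheme $\Aut^0(X)$ is itself an adjoint
semisimple group, having $X$ as a flag variety. So we may apply Theorem
\ref{main} to it, and recover the intrinsic form of Brion's result.

\begin{corollary}\label{component}
The scheme $\Hilb(X\times X)$ is non-singular at $\diag(X)$, and its
irreducible component through that point is the wonderful completion of
$\Aut^0(X)$.
\end{corollary}

\begin{proof}
Take $G=\Aut^0(X)$. The normal bundle of the diagonal is the tangent
bundle $T_X$. Thus, the tangent space to the Hilbert scheme at
$\diag(X)$ is $H^0(X,T_X)=\fg$, which has the same dimension as
$\cH_{X,G}\cong\oG$.
\end{proof}

\section{The embedding by Chow forms}

We keep the notation of Section 2, and we fix an equivariant closed
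embedding of $X\times X$ into the projective space $\mP$ of a
$G\times G$-module. Let $\Grass$ be the Grassmannian of linear subspaces
of codimension $n+1$ in $\mP$. For any reduced closed subscheme $S$ of
$\mP$ of pure dimension $n$, the subspaces that meet $S$ form a reduced
divisor $D(S)$ in $\Grass$, whose equation is the Chow form of $S$. Let
$\cC_{X,G}$ be the closure of the $G\times G$-orbit of $D(\diag(X))$ in
its complete linear system.

All the $Z_x$ being reduced, the composition of $\varphi$ with the
Hilbert-Chow morphism (\cite{MFK} \S 5.4) is the surjective equivariant
morphism
$$
\psi:\oG\to\cC_{X,G},~x\mapsto D(Z_x).
$$
In characteristic zero, the following statement is \cite{B2} Theorem 12.

\begin{theorem}\label{chow}
In any characteristic, $\psi$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $\theta=\theta_\beta$ for a root $\beta$. By Proposition
\ref{criterion}, it is enough to show that $\theta\cdot\psi(z)\neq0$.
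Take $y$ as in Lemma \ref{moves}. Counting dimensions after projecting
from $y$, we see that a general $\Lambda\in\Grass$ through $y$ meets $Z$
at $y$ only, and satisfies
$$
T_y\Lambda\cap(T_yZ+k\,\theta\cdot y)=0.
$$
Let $F\subseteq\mP\times\Grass$ be the incidence variety, and let $F_Z$
be the preimage of $Z$ in $F$; this is a Grassmann bundle over $Z$,
hence reduced. The projection $F_Z\to\Grass$ is proper with image
$D(Z)$, and its fiber at $\Lambda$ is the reduced point $Z\cap\Lambda$.
Over a neighborhood of $\Lambda$, it is therefore an isomorphism onto
$D(Z)$.

Suppose that $\theta\cdot\psi(z)=0$. Then $\theta\cdot\Lambda$ is
tangent to $D(Z)$, so that $(v,\theta\cdot\Lambda)$ is tangent to $F$ at
$(y,\Lambda)$ for some $v\in T_yZ$. The vector
$(\theta\cdot y,\theta\cdot\Lambda)$ is tangent to $F$ too, since $F$ is
stable under $G\times G$. Subtracting, we get
$\theta\cdot y-v\in T_y\Lambda$. By the choice of $\Lambda$, this forces
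$\theta\cdot y=v\in T_yZ$, contrary to the choice of $y$.
\end{proof}

\end{document}
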